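\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\sect}[1]{\refstepcounter{section}\section*{\centering\large\S\thesection. #1}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{\bf\Large On the nonexistence of 3-D attached strong shocks\\
for the steady Euler system and the potential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A supersonic flow past a wedge admits a weak and a strong attached planar shock, and Courant and Friedrichs recorded the belief that the strong one is unstable. For potential flow of large speed past a thin 3-D wedge, Li, Xu and Yin showed that the perturbed strong shock problem is overdetermined. They left open whether attachment ever fails. We prove that it fails generically. This holds for the full Euler system and for the potential equation, for every adiabatic exponent $\gamma>1$, every supersonic Mach number and every wedge angle below detachment. After a generic small smooth perturbation of the incoming flow, or of the leading edge, there is no piecewise smooth attached strong shock near any point of the edge, so only the weak shock can occur. No condition at infinity is imposed. We also answer the question of Li, Xu and Yin in its original form, where the perturbation is supported away from the edge.
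\end{abstract}

\sect{Introduction}

This paper studies the structural instability of the strong oblique shock in a steady supersonic flow past a 3-D wedge. Below the detachment angle, the jump conditions allow two attached planar shocks. Courant and Friedrichs \cite[p.~317]{CF} report the common view that the strong shock is unstable, so that only the weak one occurs, and observe that no proof is known.

In two dimensions the strong shock is in fact stable under suitable conditions at infinity \cite{SF,YZ,CCF}. In three dimensions, the stability of the weak transonic shock in potential flow was proved by Chen and Fang \cite{GF} and by Chen, Chen and Xiang \cite{CCX}. The closest work on the strong shock is that of Li, Xu and Yin \cite{LXY}. They take a potential flow with $1<\gamma<3$, a thin wedge and a large incoming speed. They show that the perturbed problem is uniquely solvable when the shock is pinned at a single point of the edge, and conclude that attachment along the whole edge is an overdetermined requirement. Whether their solution actually leaves the edge is left open in \cite[Remark 1.2]{LXY}. The strong case is also raised as a problem in \cite{GF}. Our aim is to prove nonexistence, in the whole parameter range and also for the full Euler system.

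Let $V=(p,U,\sigma)$ denote the pressure, velocity and entropy, with $p=e^{\sigma}\rho^\gamma$, $\gamma>1$, and $c^2=\gamma p/\rho$. Away from shocks,
\begin{equation}\label{euler}
\frac{U\cdot\na p}{\rho c^2}+\dv U=0,\qquad \rho(U\cdot\na)U+\na p=0,\qquad U\cdot\na\sigma=0 .
\end{equation}
On a shock with downstream unit normal $n$ we require $U\cdot n>0$, $\rho^+>\rho^-$ and
\begin{equation}\label{RH}
[\rho U\cdot n]=0,\qquad [U-(U\cdot n)n]=0,\qquad \Big[\frac{|U|^2}2+\frac{c^2}{\gamma-1}\Big]=0 .
\end{equation}
The last jump condition depends on the model.
\begin{itemize}
\item[(E)] \emph{Full Euler system:} $[\rho(U\cdot n)^2+p]=0$.
\item[(P)] \emph{Potential flow:} $[\sigma]=0$. Here $U=\na\varphi$, and $\sigma$ and the Bernoulli quantity are constants. This is the model of \cite{LXY}.
\end{itemize}

A uniform state $V_0^-$ with velocity $(q_0,0,0)$ and sound speed $c_-<q_0$ meets the wedge. We work above its upper face $x_3=x_1\tan\theta_0$, $x_1>0$, where $\theta_0>0$ is smaller than the detachment angle. Put
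\[
x=x_1\cos\theta_0+x_3\sin\theta_0,\qquad y=-x_1\sin\theta_0+x_3\cos\theta_0,\qquad z=x_2 ,
\]
and write $U=(U^x,U^y,U^z)$, $U'=(U^y,U^z)$. The strong shock lies in a plane $S_0=\{x=y\cot\theta\}$ with $0<\theta<\frac\pi2-\theta_0$. The state $V_0^+$ behind it has velocity $(q,0,0)$ in the new coordinates.

We perturb the incoming flow through its Cauchy data on $x_1=0$. Fix $l>0$. Let $\mathcal D$ be the Fr\'echet space of smooth data $d(x_2,x_3)$ which are $2\pi$-periodic in $x_2$ and vanish for $|x_3|\ge l$. For small $d$, the incoming flow $V_d^-$ is determined by
\[
\text{(E): } V_d^-=V_0^-+d,\qquad\quad
\text{(P): } (\varphi^-,\p_1\varphi^-)=(0,q_0)+d\qquad\text{on } x_1=0 .
\]
We also allow a curved edge. The face is then $\{y=0,\ x>\chi_0(z)\}$, where $\chi_0$ belongs to $\mathcal E=C^\infty(\R/2\pi\mathbb Z)$. The distance to the edge is denoted by $r$.

\begin{Definition}\label{def}
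An \emph{attached solution} near a point $Q$ of the edge consists of a $C^1$ shock $x=y\cot\theta+\chi(y,z)$, $y\ge0$, with $\chi(0,z)=\chi_0(z)$, and a flow $V$ between the shock and the face, both defined near $Q$. The flow is continuous up to the boundary and locally Lipschitz inside, with
\[
|\na V|\le M r^{\alpha-1}\quad\text{for some } M>0,\ 0<\alpha\le1 .
\]
It satisfies \eqref{euler}, the slip condition $U^y=0$ on the face, and the jump conditions with $V^-_d$. It is \emph{$\eta$-strong at $Q$} if $|V-V_0^+|+|\na\chi|<\eta$ at $Q$.
\end{Definition}

This regularity class contains the piecewise $C^1$ flows, and also the weighted H\"older classes used in \cite{LXY,CCX}. Our main result is the following.

\begin{Theorem}\label{T1}
Consider either model, with any $\gamma>1$, any $q_0>c_-$ and any $\theta_0>0$ below the detachment angle. There are $\eta_0>0$ and open neighborhoods $\mathcal U\subset\mathcal D$, $\mathcal V\subset\mathcal E$ of zero with the following properties.

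{\rm(i)} Let the edge be straight, $\chi_0=0$. For every $d\in\mathcal U$ outside a meagre set, there is no point $Q$ of the edge near which an attached solution exists that is $\eta_0$-strong at $Q$.

{\rm(ii)} Fix any $d\in\mathcal U$, for instance $d=0$. Then the same conclusion holds for every $\chi_0\in\mathcal V$ outside a meagre set.
\end{Theorem}

By Baire's theorem these perturbations are dense in $\mathcal U$ and $\mathcal V$. The solutions that are excluded need not be periodic, need not have small derivatives, and may be defined in an arbitrarily small neighborhood of $Q$.

\begin{Corollary}\label{C1}
Given $\eta>0$, one can choose $\mathcal U$ and $\mathcal V$ so that, for the generic perturbations in Theorem \ref{T1}, the state and the shock normal of every attached solution are within $\eta$ of those of the \emph{weak} planar shock at each point of the edge.
\end{Corollary}

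In \cite{LXY} the perturbation belongs to the subspace $\mathcal D_+\subset\mathcal D$ of data supported in $0<x_3<l$. The planar shock is then a solution close to the edge, so an obstruction cannot be local. It appears at a logarithmic distance.

\begin{Theorem}\label{T2}
Under the assumptions of Theorem \ref{T1}, let $\chi_0=0$. There is a closed subspace $\mathcal N\subset\mathcal D_+$ of infinite codimension with the following property. For $d\in\mathcal D_+\setminus\mathcal N$ and $0<\alpha\le1$ there are $\eta,\ve_0,C_0>0$ such that, for $0<\ve<\ve_0$, the incoming flow $V^-_{\ve d}$ has no attached solution in the region $r\le C_0\log(1/\ve)$ which is $2\pi$-periodic in $z$ and satisfies there
\begin{equation}\label{small}
|V-V_0^+|+|\na\chi|\le\eta,\qquad |\na V|\le\eta(1+r^{\alpha-1}).
\end{equation}
\end{Theorem}

\begin{Remark}
If the function $u$ in \cite[Theorem 3.1]{LXY} vanished on the whole edge, it would give an attached solution satisfying \eqref{small} with $\eta=O(\ve)$. So for $d\notin\mathcal N$ and small $\ve$ there is a point $y_2^1$ with $u(0,y_2^1,0)\ne0$. This is what \cite[Remark 1.2]{LXY} asks for.
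\end{Remark}

\begin{Remark}
``Generic'' cannot be replaced by ``every'' in Theorem \ref{T1}(i). Prescribe the downstream state $V_0^+$ and a small periodic $\chi$, supported near $y=0$, with $\chi(0,z)=0$. The jump conditions give Cauchy data for the incoming flow on the shock, which is spacelike. Solving this Cauchy problem produces a 3-D flow with an attached strong shock.
\end{Remark}

\begin{Remark}
Periodicity of the data is inessential in Theorem \ref{T1}. The same proof applies to perturbations supported in $|x_2|\le l$ and gives the conclusion for the points with $|x_2|<l$. On the other hand, we do not treat strongly swept wedges, curved faces, solutions rougher than in Definition \ref{def}, or stability in time.
\end{Remark}

We mention some related results. Strong shocks have been excluded from certain classes of 2-D self-similar potential flows in \cite{E2,BCF}, and the linearized unsteady 2-D problem is studied in \cite{BTB}. For a cone, the instability of a global transonic shock in Euler flow is proved in \cite{XY}.

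We now describe the proof. We never solve the nonlinear problem. Instead we compare two hypothetical solutions. Their pressure difference satisfies an elliptic equation with a second order condition on the shock; reductions of this kind were used for nozzles in \cite{CY,LiuXY}. The main step is Lemma \ref{liou}, which shows that behind a strong shock the nonzero frequencies of the \emph{edge position} are determined by the other data. That the edge condition is one too many is the observation of \cite{LXY}, and the sign of the corner exponent is known for potential flow from \cite{GF}. For the Euler system we replace the maximum principle by an identity for the Hessian determinant of the pressure.

Local solutions are far from unique, but finitely many averages determine them up to an exponentially small error, in the spirit of the determining modes of \cite{FP}. There are then too few solutions to accommodate all smooth data. This counting argument is modelled on the use of metric entropy in \cite{Man}.

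The paper is arranged as follows. In \S2 we collect facts on the background shock and the incoming flow. In \S3 we derive equations for the difference of two solutions. The linearized problem is analyzed in \S4, and the nonlinear errors are estimated in \S5. Theorem \ref{T1} and Corollary \ref{C1} are proved in \S6, and Theorem \ref{T2} in \S7.

Throughout, $\|\cdot\|_s$ is the $H^s$ norm, and a bar denotes the trace on the shock (never complex conjugation). Positive constants $c,C$ depend only on the background shock unless we say otherwise. Since decreasing $\alpha$ only weakens the hypotheses, we assume $0<\alpha\le\frac14$.

\sect{Some preliminaries}

Let $n=(\sin\theta,-\cos\theta,0)$ and $\tau=(\cos\theta,\sin\theta,0)$, and write the background velocities as $u_\pm n+t\tau$. Thus $u_+=q\sin\theta$ and $t=q\cos\theta$. The normal Mach numbers $M_\pm=u_\pm/c_\pm$ satisfy $0<M_+<1<M_-$. We regard $J=u_--u_+$ and $p_+$ as functions of $u_-$, with the upstream thermodynamic state fixed, and denote their derivatives by $J'$ and $p_+'$.

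Since $M_\pm\neq0,1$, the implicit function theorem puts the jump conditions near the background in the form
\[
V=H(\na\chi,V^-),
\]
with $H=H(\xi,V^-)$ smooth. Let $H_\xi$ and $H_V$ be its derivatives at $(0,V_0^-)$. The matrix $H_V$ is invertible.

A small displacement $\chi$ changes the normal by $\dot n=-\sin\theta\,\na_{S_0}\chi$, where $\na_{S_0}\chi=\sin\theta\,\chi_y\tau+\chi_ze_z$. It changes $u_-$ by $-t\sin^2\theta\,\chi_y$. Since $U^+=U^--Jn$, the components of $H_\xi\na\chi$ satisfy
\begin{equation}\label{lin}
\dot p=-a_0\chi_y,\qquad \rho_+q\,\dot U^y=A_0\chi_y,\qquad \rho_+q\,\dot U^z=B_0\chi_z,
\end{equation}
where
\[
a_0=tp_+'\sin^2\theta,\qquad A_0=\rho_+(u_+J-t^2J')\sin^2\theta,\qquad B_0=\rho_+u_+J .
\]
Below the detachment angle there are exactly two planar shocks. At the strong one, the deflection angle has a negative derivative with respect to the shock angle. These facts follow from the strict convexity of the shock polar; see \cite{CF} for (E), and \cite[Theorem 1]{E1}, \cite[\S4]{E3} for (P). By \eqref{lin}, the second fact says that
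\begin{equation}\label{strong}
A_0>0 .
\end{equation}

\begin{Lemma}\label{alg}
One has $q<c_+$. Set $\beta=(1-q^2/c_+^2)^{1/2}$, define $\omega\in(0,\frac\pi2)$ by $\tan\omega=\beta\tan\theta$, and put
\[
A=\frac{A_0}{B_0\sin^2\omega},\qquad a=\frac{\beta a_0}{B_0\sin^2\omega}.
\]
Then $0<A<1$ and $0<a\tan\omega<2$.
\end{Lemma}

\begin{proof}
Let
\[
\kappa=(1-M_+^2)\frac{u_+J'}J-M_+^2,\qquad m=(1-M_+^2)\frac{p_+'}{\rho_+J}.
\]
In the case (E), put $D_1=(\gamma-1)M_-^2+2$ and $D_2=2\gamma M_-^2-(\gamma-1)$. The normal shock relations give
\[
M_+^2=\frac{D_1}{D_2},\qquad \frac J{u_+}=\frac{2(M_-^2-1)}{D_1},\qquad J'=\frac{2(1+M_-^{-2})}{\gamma+1},\qquad p_+'=\frac{4\rho_+u_+}{\gamma+1}.
\]
Hence $\kappa=M_+^2/M_-^2$ and $m=2M_+^2$. In the case (P), differentiation of the mass and Bernoulli relations gives
\[
(1-M_+^2)J'=\frac J{u_-}+\frac{u_+J}{c_+^2},\qquad p_+'=\rho_+(J+u_+J').
\]
Hence $\kappa=u_+/u_-$ and $m=1+u_+/u_-$. In both cases $\kappa>0$ and $0<m<2$.

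Since $t=u_+\cot\theta$, we have
\[
(1-M_+^2)\frac{A_0}{B_0\sin^2\theta}=1-\frac{q^2}{c_+^2}-\kappa\cot^2\theta .
\]
Together with \eqref{strong}, this shows that $q<c_+$. Finally $\sin^2\theta/\sin^2\omega=(1-M_+^2)/\beta^2$, so $A=1-\kappa\cot^2\omega$ and $a=m\cot\omega$.
\end{proof}

Next we fix the domain and the weights. Let $Z=\R$ or $Z=\T=\R/2\pi\mathbb Z$, and let
\[
\Omega=\{0<y<x\tan\theta,\ z\in Z\},\qquad \varrho=1+x^{\alpha-1},\qquad\varrho_1=1+x^{2\alpha-1}.
\]
On the face $S=\{x=y\cot\theta,\ y>0\}$ of $\Omega$ we use the coordinates $(y,z)$ and the measure $dy\,dz$.

\begin{Lemma}\label{hardy}
For $f\in H^1(\Omega)$, $g\in H^{1/2}(S)$ and a function $E$ on $S$,
\begin{gather*}
\|\varrho f\|_{L^2(\Omega)}\le C_\alpha\|f\|_1,\qquad \|\varrho_1^{1/2}g\|_{L^2(S)}\le C_\alpha\|g\|_{1/2},\\
\|Eg\|_{1/2}\le\big(C\sup|E|+C_\alpha\sup\varrho^{-1}|\na E|\big)\|g\|_{1/2}.
\end{gather*}
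\end{Lemma}

\begin{proof}
In each plane sector $z=\mathrm{const}$, $x^{\alpha-1}$ is locally in $L^s$ for some $s>2$. The first bound follows from the H\"older and Sobolev inequalities there. Now extend $g$ to $f$ with $\|f\|_1\le C\|g\|_{1/2}$. Integration of $\p_x(\varrho_1f^2)$ over $\Omega$ gives the second bound. For the third, extend $E$ to $\Omega$ as a function of $(x,z)$ and estimate $\|Ef\|_1$ by the first bound.
\end{proof}

Finally we consider the incoming flow. The system \eqref{euler} is symmetric, and a surface with normal $\nu$ is spacelike when $U\cdot\nu>c|\nu|$. Both $\{x_1=0\}$ and $S_0$ are spacelike for $V_0^-$. We use the standard theory of symmetric hyperbolic systems \cite{Maj}: on any fixed slab $|x_1|\le T$, the flow $V_d^-$ exists for small $d$, depends smoothly on $d$, and has finite speed of propagation.

Choose $s_1<s_2$ strictly between the Mach slope $c_-(q_0^2-c_-^2)^{-1/2}$ and the shock slope $\tan(\theta+\theta_0)$. A shock attached to the straight edge, with $|\na\chi|$ small, lies in the convex set $\mathcal C=\{x_3\ge s_2x_1\ge0\}$. Small disturbances spread with slope at most $s_1$. Therefore
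\begin{equation}\label{cone}
\text{a change of $d$ in $|x_3|\le R$ affects the flow in $\mathcal C$ only where $x_1\le R/(s_2-s_1)$.}
\end{equation}
In particular $V_d^-$ extends to all of $\mathcal C$, and it equals $V_0^-$ there for large $x_1$.

A \emph{linearized incoming flow} is a solution of the equations of the model linearized at $V_0^-$. We may prescribe its trace $b$ on $S_0$. In the case (E), any smooth $b$ is allowed. In the case (P), $b$ must satisfy $\dot\sigma=0$ and the linearized Bernoulli law, and its tangential velocity must be a gradient $\na_{S_0}\dot\varphi^-$. If these Cauchy data are compactly supported, so are the corresponding data on $x_1=0$. If they are supported in $0<y_1\le y\le y_2$, then the data on $x_1=0$ are supported in $cy_1\le x_3\le Cy_2$.

Suppose that $\dot V^-,\dot V^+,\chi$ satisfy the linearized jump conditions $\dot V^+=H_\xi\na\chi+H_V\dot V^-$. Linearizing $U^--U^+=Jn$ gives
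\begin{equation}\label{tang}
\dot U^-_{\rm tan}=\dot U^+_{\rm tan}-J\sin\theta\,\na_{S_0}\chi .
\end{equation}

\begin{Lemma}\label{model}
Let $\mathcal B=-H_V^{-1}H_\xi$ and $\chi^*\in C_c^\infty(\R^2)$. There is a smooth linearized incoming flow $V^*$ with trace $\mathcal B\na\chi^*$ on $S_0$ and with compactly supported data on $x_1=0$.
\end{Lemma}

\begin{proof}
The triple $\dot V^-=\mathcal B\na\chi^*$, $\dot V^+=0$, $\chi^*$ satisfies the linearized jump conditions. In the case (P), these give $\dot\sigma^-=0$ and the linearized Bernoulli law, and by \eqref{tang} we may take $\dot\varphi^-=-J\sin\theta\,\chi^*$ on $S_0$.
\end{proof}

\sect{Reformulation for the difference of two solutions}

Let $\psi=x+\sqrt{1+z^2}$ if $Z=\R$, and $\psi=x$ if $Z=\T$. For large $L$ put $\Omega_L=\Omega\cap\{\psi<L\}$. Consider two attached solutions $(V_j,\chi_j)$, $j=1,2$, with incoming flows $V_j^-$. Their edges may be different. We flatten the shocks by setting
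\[
\tilde V_j(x,y,z)=V_j(x+\chi_j(y,z),y,z).
\]
Assume that $\tilde V_j$ is defined on $\Omega_L$ and that, for small $\eta$ and $\eta'$,
\begin{equation}\label{H}
\begin{gathered}
|\tilde V_j-V_0^+|+|\na\chi_j|\le\eta,\qquad |\na\tilde V_j|\le\eta'\varrho,\qquad|\chi_j|\le L^2,\\
|V_j^--V_0^-|\le\eta,\qquad|\na V_j^-|+|\na^2V_j^-|\le\eta' .
\end{gathered}
\end{equation}
The second line is required on a convex set containing both shocks. The shock normal is the direction of $U^--U^+$, so \eqref{H} implies $|\na^2\chi_j|\le C\eta'\varrho$ on $S$. Put
\[
\dot V=\tilde V_2-\tilde V_1,\qquad\dot\chi=\chi_2-\chi_1,\qquad R=\eta'\varrho\,(|\dot V|+|\na\dot\chi|).
\]
Let $b(y,z)$ be the value of $V_2^--V_1^-$ on the first shock, and let $\mathcal A=\operatorname{diag}(\beta^2,1,1)$.

\begin{Lemma}\label{diff}
{\rm(i)} In $\Omega_L$ one has $|\hat U\cdot\na\dot V|\le C(|\na\dot p|+R)$, where $\hat U=(\tilde U_1^x-\tilde U_1'\cdot\na\chi_1,\ \tilde U_1')$.

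{\rm(ii)} For every $\phi\in C_c^1(\overline\Omega)$ supported in $\{\psi<L\}$,
\begin{equation}\label{weak}
\int_\Omega(\mathcal A+E)\na\dot p\cdot\na\phi=\int_S(\rho_+q\,\dot U'+E_0\dot U)\cdot\na\bar\phi+\int_\Omega F\cdot\na\phi .
\end{equation}

{\rm(iii)} On $S\cap\{\psi<L\}$,
\begin{equation}\label{bdry}
\dot V=H_\xi\na\dot\chi+H_Vb+E_1\na\dot\chi+E_2b+E_3\dot\chi .
\end{equation}
Here $|E|\le C\eta$ and $|F|\le CR$, while $|E_i|\le C(\eta+\eta')$ and $|\na E_i|\le C\eta'\varrho$ for $0\le i\le3$.
\end{Lemma}

\begin{proof}
We first work in the physical domain of the first solution, where $\dot V=V_2(x+\dot\chi,y,z)-V_1$. Write $U,\rho,c$ for the quantities of that solution. The shifted flow $V_2(x+\dot\chi,y,z)$ solves \eqref{euler} up to an error $O(|\na V_2||\na\dot\chi|)$. By subtraction,
\begin{equation}\label{de}
\frac{U\cdot\na\dot p}{\rho c^2}+\dv\dot U=O(R),\qquad\rho(U\cdot\na)\dot U+\na\dot p=O(R),\qquad U\cdot\na\dot\sigma=O(R).
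\end{equation}
In the flattened variables $U\cdot\na$ becomes $\hat U\cdot\na$. This gives (i).

For smooth $\phi$, consider the field $\mathcal Z=(\dot U\cdot\na\phi)U-(U\cdot\na\phi)\dot U$. The second derivatives of $\phi$ cancel in its divergence:
\[
\dv\mathcal Z=\big((U\cdot\na)\dot U-U\dv\dot U-(\dot U\cdot\na)U+\dot U\dv U\big)\cdot\na\phi .
\]
By \eqref{de},
\[
\dv\mathcal Z=\Big(-\frac1\rho\Big(I-\frac{U\otimes U}{c^2}\Big)\na\dot p+O(R)\Big)\cdot\na\phi .
\]
The field $\mathcal Z$ is continuous, belongs to $W^{1,1}$, and is tangent to the face $y=0$. On the shock, with the inner normal $\nu=(1,-\cot\theta-\p_y\chi_1,-\p_z\chi_1)$,
\[
\mathcal Z\cdot\nu=\big((U\cdot\nu)\dot U-(\dot U\cdot\nu)U\big)\cdot\na\phi
=\big((U\cdot\nu)\dot U'-(\dot U\cdot\nu)U'\big)\cdot\na\bar\phi ,
\]
because the vector in the first bracket is tangent to the shock. We apply the divergence theorem, and extend the resulting identity to $C^1$ functions $\phi$ by approximation. Then we multiply by $\rho_+$ and flatten the shock, a change of variables with Jacobian one. At the background state, $U\cdot\nu=q$, $U'=0$ and $I-U\otimes U/c^2=\mathcal A$. This proves (ii).

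For (iii), subtract the relations $\tilde V_j=H(\na\chi_j,V_j^-)$ and use the integral form of the mean value theorem. The term $E_3\dot\chi$ accounts for the difference between the values of $V_2^-$ on the two shocks.
\end{proof}

\sect{On the linearized problem}

In view of \eqref{lin}, \eqref{weak} and \eqref{bdry}, we study the following problem for $P\in H^1(\Omega)$ and $X\in H^{3/2}(S)$:
\begin{equation}\label{LP}
\left\{\begin{aligned}
&\int_\Omega\mathcal A\na P\cdot\na\phi=\int_S\big(A_0X_y\bar\phi_y+B_0X_z\bar\phi_z+G\cdot\na\bar\phi\big)+\langle f,\phi\rangle\quad\text{for all }\phi\in C_c^\infty(\overline\Omega),\\
&\bar P+a_0X_y=h\quad\text{on } S .
\end{aligned}\right.
\end{equation}
The data $\mathbf f=(f,G,h)$ belong to $H^1(\Omega)^*\times H^{1/2}(S)^2\times H^{1/2}(S)$, whose norm is written $\|\mathbf f\|$. We put $\|(P,X)\|=\|P\|_1+\|X\|_{3/2}$. Note that \emph{the value of $X$ on the edge is not prescribed}.

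An incoming perturbation $b$ on $S$ produces the data
\[
\mathcal Tb=\big(0,\ \rho_+q\,(H_Vb)_{U'},\ (H_Vb)_p\big),
\]
where the subscripts denote components. By \eqref{lin} and the definition of $\mathcal B$,
\begin{equation}\label{triv}
(0,Y)\text{ solves \eqref{LP} with data }\mathcal T(\mathcal B\na Y),\quad\text{for every }Y\in H^{3/2}(S).
\end{equation}

\begin{Proposition}\label{P4}
Let $\Pi$ be the projection onto the frequencies $|k|<1$ in $z$. Every solution of \eqref{LP} satisfies
\begin{equation}\label{est}
\|(P,X)\|\le C\big(\|\mathbf f\|+\|\Pi P\|_0+\|\Pi X\|_0\big).
\end{equation}
Let $Z=\T$ and $k\ge1$. There is a bounded linear functional $\ell_k$, depending only on the $k$-th Fourier coefficient of $\mathbf f$, such that $\hat X_k(0)=\ell_k(\mathbf f)$ for every solution.
\end{Proposition}

We begin with a single frequency. Let $K$ be the plane sector $0<\vartheta<\omega$ in polar coordinates $(r,\vartheta)$. On its side $\Sigma=\{\vartheta=\omega\}$, let $s$ be the arc length and $n$ the inner normal. Consider real functions $p\in H^1(K)$ and $X\in H^1(\R_+)$ such that
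\begin{equation}\label{2D}
\left\{\begin{aligned}
&\int_K(\na p\cdot\na\phi+p\phi)=\int_0^\infty\big((AX'+g)\bar\phi'+X\bar\phi\big)ds+\langle f,\phi\rangle\quad\text{for all }\phi\in C_c^\infty(\overline K),\\
&\bar p+aX'=h .
\end{aligned}\right.
\end{equation}
Let $D=\|f\|_{H^1(K)^*}+\|g\|_{1/2}+\|h\|_{1/2}$.

\begin{Lemma}\label{energy}
One has $\|p\|_1+\|X\|_{3/2}\le C(|X(0)|+D)$. If $D=0$, then
\begin{equation}\label{id1}
\int_K(|\na p|^2+p^2)=\frac a2X(0)^2,
\end{equation}
and the extension of $\bar p$ by zero belongs to $H^{1/2}(\R)$.
\end{Lemma}

\begin{proof}
Test \eqref{2D} with extensions to $K$ of smooth approximations of $X$. Since $A>0$, this gives $\|X\|_1\le C(\|p\|_1+D)$. The second equation then yields
\begin{equation}\label{X}
\|X\|_{3/2}\le C(\|p\|_1+D).
\end{equation}

Subtract from $p$ an $H^1$ extension of $h+\frac aAg$, and call the result $p_*$. Then $\|p-p_*\|_1\le CD$ and $\bar p_*=-\frac aA(AX'+g)$. Let $Y$ be the extension of $\bar p_*$ to $\R$ by zero. We have
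\begin{equation}\label{pstar}
\int_K(\na p_*\cdot\na\phi+p_*\phi)+\frac Aa\int_\R Y\phi_0'=\int_0^\infty X\bar\phi+\langle f_*,\phi\rangle,\qquad\|f_*\|\le CD,
\end{equation}
where $\phi_0\in C_c^\infty(\R)$ is any extension of $\bar\phi$. For given $\phi_0$, we can choose $\phi$ with $\|\phi\|_1\le C\|\phi_0\|_{1/2}$. So \eqref{pstar} shows that $Y'\in H^{-1/2}(\R)$, and hence $Y\in H^{1/2}(\R)$.

By continuity, \eqref{pstar} now holds for every $\phi\in H^1(K)$ and every extension $\phi_0\in H^{1/2}(\R)$ of $\bar\phi$. Take $\phi=p_*$ and $\phi_0=Y$. Since $\langle Y',Y\rangle=0$, we get
\[
\|p_*\|_1^2=\frac a2X(0)^2-\frac aA\int_0^\infty Xg+\langle f_*,p_*\rangle .
\]
Together with \eqref{X}, this proves the lemma.
\end{proof}

\begin{Lemma}\label{liou}
If $D=0$, then $p=0$ and $X=0$.
\end{Lemma}

\begin{proof}
{\bf Step 1. Regularity.} Away from the vertex, $p$ is a weak solution of
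\begin{equation}\label{obl}
\Delta p=p\ \text{ in }K,\qquad p_y=0\ \text{ on }y=0,\qquad p_n+\frac Aap_s=-X\ \text{ on }\Sigma ,
\end{equation}
where $X'=-\bar p/a$. By the local estimates for oblique derivative problems and iteration, $p$ and $X$ are smooth there. Moreover, all their derivatives are square integrable on $r>1$.

At the vertex we use Kondrat'ev's theorem \cite{Ko}, \cite[\S6.1]{KMR}. The homogeneous problem for $\Delta$ with the boundary operators in \eqref{obl} has the power solutions $r^\lambda\cos\lambda\vartheta$, where
\[
\lambda(a\sin\lambda\omega+A\cos\lambda\omega)=0 .
\]
These exponents are real and simple. They are $0$ and $\big(j\pi-\arctan(A/a)\big)/\omega$, $j\in\mathbb Z$. Since $A/a>0$ and $\omega<\frac\pi2$, the only one in $[-\epsilon,1+\epsilon]$ is $0$, if $\epsilon\in(0,\frac12)$ is small.

Let $V_\nu^j$ be the space with norm $\sum_{i\le j}\|r^{\nu-j+i}\na^iu\|_{L^2(K)}$. The theorem states the following. Suppose that $u\in V^2_{\nu_1}$ and $\nu_2<\nu_1$, that $\Delta u\in V^0_{\nu_2}$, and that the boundary data of $u$ are traces of functions in $V^1_{\nu_2}$. If $1-\nu_1$ and $1-\nu_2$ are not exponents, then $u$ differs from an element of $V^2_{\nu_2}$ by a combination of the power solutions with $1-\nu_1<\lambda<1-\nu_2$.

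Define $c_1$ by $c_1(\sin\omega+\frac Aa\cos\omega)=-X(0)$, and let $u$ be $p-c_1x$ cut off to a neighborhood of the vertex. Hardy's inequality and the local estimates on dyadic annuli give $u\in V^2_{1+\epsilon}$. Near the vertex, $\Delta u=p$, and the boundary datum on $\Sigma$ is $X(0)-X(s)=\frac1a\int_0^s\bar p$. So the theorem applies with $\nu_1=1+\epsilon$ and $\nu_2=-\epsilon$. It gives $p=c_0+c_1x+p_2$ with $p_2\in V^2_{-\epsilon}$ near the vertex.

Using the local estimates on dyadic annuli once more, we obtain $|\na^jp_2|\le C_pr^{1+\epsilon-j}$ for $j\le2$ and $r<1$. The last assertion of Lemma \ref{energy} forces $c_0=0$. From $X'=-\bar p/a$ we conclude that
\begin{equation}\label{corner}
X'(0)=0,\qquad X''(0)=-\frac{c_1\cos\omega}a=\frac{X(0)}{A+a\tan\omega}.
\end{equation}

{\bf Step 2. The Hessian determinant.} We apply Stokes' formula to
\[
2\det\na^2p\;dx\wedge dy=d(p_x\,dp_y-p_y\,dp_x).
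\]
By Step 1, neither the vertex nor infinity contributes. The side $y=0$ does not contribute, since $p_y=0$ there. On $\Sigma$ the $1$-form equals $p_n\,dp_s-p_s\,dp_n$, and the side is traversed towards the vertex. There $p_s=-aX''$ and $p_n=AX''-X$, so
\[
p_s(p_n)'-p_n(p_s)'=-a(XX'''-X'X'')=-a\big(XX''-X'^2\big)' .
\]
By \eqref{corner},
\begin{equation}\label{id2}
2\int_K\det\na^2p=\frac{aX(0)^2}{A+a\tan\omega}.
\end{equation}
On the other hand, $2\det\na^2p\le\frac12(\Delta p)^2=\frac12p^2$. So by \eqref{id1} the left side of \eqref{id2} is at most $\frac a4X(0)^2$. Lemma \ref{alg} gives $0<A+a\tan\omega<3$. Hence $X(0)=0$, and Lemma \ref{energy} completes the proof.
\end{proof}

\begin{Lemma}\label{apriori}
Every solution of \eqref{2D} satisfies $\|p\|_1+\|X\|_{3/2}\le CD$.
\end{Lemma}

\begin{proof}
By Lemma \ref{energy} it suffices to show that $|X(0)|\le CD$. Otherwise there are solutions with $X_j(0)=1$ and $D_j\to0$. They are bounded in $H^1\times H^{3/2}$. A weak limit solves \eqref{2D} with $D=0$ and $X(0)=1$, which contradicts Lemma \ref{liou}.
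\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
Take the Fourier transform in $z$. Use $x/\beta$ as a new variable, put $y=s\sin\omega$ on $S$, and multiply $X$ by $B_0\sin\omega/\beta$. The mode $k$ then solves \eqref{2D}, with $p\phi$ and $X\bar\phi$ replaced by $k^2p\phi$ and $k^2X\bar\phi$. Here $g$ is a constant multiple of $\hat G_1$, and the term coming from $\hat G_2$ is included in $f$. The coefficients are real, so real and imaginary parts can be treated separately.

For $|k|\ge1$, the functions $p(\cdot/|k|)$ and $|k|X(\cdot/|k|)$ solve \eqref{2D} itself. Set
\[
\|p\|_{1,k}^2=\|\na p\|_0^2+k^2\|p\|_0^2,\qquad\|g\|_{1/2,k}^2=|g|_{\dot H^{1/2}(\R_+)}^2+|k|\,\|g\|_0^2,
\]
and let $\|\cdot\|_{*,k}$ be dual to $\|\cdot\|_{1,k}$. The trace inequality gives $|k\int\hat G_2\bar\phi|\le C\|\hat G_2\|_{1/2,k}\|\phi\|_{1,k}$. Thus Lemma \ref{apriori} yields
\[
\|\hat P\|_{1,k}+\|\hat X'\|_{1/2,k}+|k|\,\|\hat X\|_{1/2,k}\le C\big(\|\hat f\|_{*,k}+\|\hat G\|_{1/2,k}+\|\hat h\|_{1/2,k}\big).
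\]
For $|k|<1$, we put the terms $(1-k^2)\big(\int p\phi-\int X\bar\phi\big)$ into $f$ and apply Lemma \ref{apriori} directly. Plancherel's theorem gives \eqref{est}.

By Lemma \ref{apriori}, $X(0)$ is a bounded linear function of the data on the subspace where \eqref{2D} is solvable. Extend it by the Hahn--Banach theorem and complexify. This defines $\ell_1$, and the dilation above defines $\ell_k$.
\end{proof}

\sect{Weighted estimates for the difference}

We return to the setting of \S3. Let $0<\mu<1$. Fix a smooth nonincreasing function $\zeta$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$, and put
\[
W=e^{-\mu\psi}\zeta(\psi-L).
\]
Constants $C'$ may depend on $\mu$ and $\alpha$, but not on $L$, $\eta$ or $\eta'$.

\begin{Proposition}\label{P5}
Assume \eqref{H}, where $\eta$ is small in terms of the background and $\eta'$ is small in terms of $\mu$ and $\alpha$. Then $(P,X)=(W\dot p,W\dot\chi)$ solves \eqref{LP} with data $\mathcal T(Wb)+\mathbf r$, where
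\[
\|\mathbf r\|\le\delta\big(\|(P,X)\|+\|Wb\|_{1/2}\big)+C'e^{-\mu L/2},\qquad\delta=C(\mu+\eta)+C'\eta' .
\]
\end{Proposition}

\begin{proof}
Since $\varrho\in L^2_{\rm loc}(\overline\Omega)$, the bounds \eqref{H} give $P\in H^1$ and $X\in H^{3/2}$. (A function on $S$ is extended to $\Omega$ as in Lemma \ref{hardy}.) Write
\[
\mathsf N=\|(P,X)\|+\|Wb\|_{1/2},\qquad\mathsf e=C'e^{-\mu L/2},
\]
where $C'$ and the constants in $\delta$ may increase from line to line.

{\bf Step 1. The shock.} The gradient $\na W$ is the sum of $-\mu W\na\psi$ and a term of size $O(e^{-\mu L})$ supported in $L-2\le\psi\le L-1$. By \eqref{H}, every contribution of the second term is bounded by a power of $L$ times $C'e^{-\mu L}$, and hence by $\mathsf e$. Consequently,
\begin{equation}\label{comm}
\|W\na\dot p-\na P\|_0+\|W\na\dot\chi-\na X\|_{1/2}\le C\mu\mathsf N+\mathsf e .
\end{equation}
After a cutoff in $L-1\le\psi\le L$, Lemma \ref{hardy} shows that the $E_i$ are multipliers on $H^{1/2}(S)$ of norm at most $C\eta+C'\eta'$. So \eqref{bdry} gives
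\begin{equation}\label{S1}
\|W\dot V-H_\xi\na X-H_VWb\|_{1/2}+\|WE_0\dot U\|_{1/2}\le\delta\mathsf N+\mathsf e\qquad\text{on }S .
\end{equation}

{\bf Step 2. Transport.} For small $\eta$, both $\hat U^x$ and $\hat U\cdot\na\psi$ are at least $q/2$. Since $\zeta$ is nonincreasing and $\alpha\le\frac14$,
\[
-\hat U\cdot\na(W^2\varrho_1)\ge c\mu W^2\varrho^2 .
\]
Also $\varrho_1\le C\varrho$, $|\dv\hat U|\le C\eta'\varrho$, and $\hat U^y=0$ on $y=0$. Integrate $\dv(W^2\varrho_1|\dot V|^2\hat U)$ over $\Omega\cap\{x>x_0\}$ and let $x_0\to0$. The flux through $x=x_0$ is $O(x_0^{2\alpha})$. By Lemma \ref{diff}(i),
\[
c\mu\int_\Omega W^2\varrho^2|\dot V|^2\le C\int_SW^2\varrho_1|\dot V|^2+C\int_\Omega W^2\varrho|\dot V|(|\na\dot p|+R).
\]
Since $\dot\chi$ does not depend on $x$, integration in $x$ gives
\[
\int_\Omega W^2\varrho^2|\na\dot\chi|^2\le C'\int_SW^2\varrho_1|\na\dot\chi|^2 .
\]
For $\eta'\ll\mu$, the part of $R$ containing $\dot V$ can be absorbed on the left. The integrals over $S$ are controlled by Lemma \ref{hardy}, \eqref{comm} and \eqref{S1}. We arrive at
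\begin{equation}\label{S2}
\|WR\|_{L^2(\Omega)}\le C'\eta'\mathsf N+\mathsf e .
\end{equation}

{\bf Step 3. The weak formulation.} Replace $\phi$ by $W\phi$ in \eqref{weak}. The terms in which a derivative falls on $W$ contain the factor $\phi$ or $\bar\phi$. By \eqref{comm}--\eqref{S2}, they are bounded by $(\delta\mathsf N+\mathsf e)\|\phi\|_1$. The same bound holds for the integrals of $WE\na\dot p\cdot\na\phi$, $\mathcal A(W\na\dot p-\na P)\cdot\na\phi$ and $WF\cdot\na\phi$. All these terms form the component $f$ of $\mathbf r$.

What remains is $\int_\Omega\mathcal A\na P\cdot\na\phi$ on the left and $\int_SW(\rho_+q\,\dot U'+E_0\dot U)\cdot\na\bar\phi$ on the right. By \eqref{lin} and \eqref{S1}, the latter is the shock term of \eqref{LP} for the data $\mathcal T(Wb)$, up to an error $G$ with $\|G\|_{1/2}\le\delta\mathsf N+\mathsf e$. The pressure component of \eqref{S1} gives the second equation of \eqref{LP}, with an error of the same size.
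\end{proof}

\sect{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix once and for all $\chi^*\in C_c^\infty(\R^2)$ with $\p_z\chi^*(0,\cdot)\not\equiv0$, and let $V^*$ be given by Lemma \ref{model}. Constants $c,C$ may now depend on $\chi^*$. The small numbers $\eta_0$, $\mu$ and $h_0$ will be chosen in terms of such constants only. Take $\mathcal U$ and $\mathcal V$ so small that $\|V_d^--V_0^-\|_{C^5}\le\eta_0$ on $|x_1|\le1$, and $\|\chi_0\|_{C^1}<\frac12\eta_0$.

{\bf Step 1. Reduction.} Take rational numbers $z_0$, $M$, $\alpha\in(0,\frac14]$ and a small rational $r_0>0$. Let $\mathcal F$ be the set of those $d\in\mathcal U$ in case (i), or those $\chi_0\in\mathcal V$ in case (ii), for which there is an attached solution with
\[
|\tilde V-V_0^+|+|\na\chi|\le\eta_0,\qquad|\na\tilde V|\le Mx^{\alpha-1}\qquad\text{on }\Omega\cap\{x\le r_0,\ |z-z_0|\le r_0\}.
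\]
Every perturbation for which the conclusion of the theorem fails belongs to one of these countably many sets. So it suffices to prove that $\mathcal F$ is nowhere dense. Suppose instead that $\mathcal F$ is dense in a neighborhood $\mathcal O$ of some $d^\circ$ or $\chi_0^\circ$. We may assume $z_0=0$.

Let $L\to\infty$; the symbol $o(\cdot)$ refers to this limit. Put
\[
\lambda=L/r_0,\qquad k=L^4,\qquad\ve=e^{-\sqrt L}.
\]
We dilate space by the factor $\lambda$ and use the dilated variables from now on. Any two of the solutions above then satisfy \eqref{H}, with $Z=\R$, $\eta=\eta_0$ and $\eta'=O(\lambda^{-\alpha})$. Hence Proposition \ref{P5} applies with $\delta=C(\mu+\eta_0)+o(1)$.

{\bf Step 2. Many perturbations.} Let $R_0$ be a large constant and $N=\lfloor k/(2R_0)\rfloor$. For $1\le j\le N$ define
\[
Y_j=\frac\ve k\,\chi^*(ky,kz-jR_0),\qquad V_j^*=\ve V^*(kx,ky,kz-jR_0),
\]
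and let $d_j$ be the Cauchy data of $V_j^*$ on $x_1=0$. We choose $R_0$ so that the $Y_j$ have disjoint supports, and so do the $d_j$. By \eqref{cone}, we can also arrange that the regions of influence of the $d_j$ are disjoint up to the distance at which they leave $\mathcal C$. For $\mathbf s\in\{0,1\}^N$ set
\[
d^{\mathbf s}=d^\circ+\sum_j\mathbf s_jd_j\quad\text{in case (i)},\qquad\chi_0^{\mathbf s}=\chi_0^\circ+\sum_j\mathbf s_jY_j(0,\cdot)\quad\text{in case (ii)},
\]
the sums being extended periodically.

In the original variables, the derivatives of order $i$ of these sums are $O(\ve(k\lambda)^i)=o(1)$, uniformly in $\mathbf s$. So for large $L$ all $2^N$ perturbations lie in $\mathcal O$. Approximate each of them by an element of $\mathcal F$, so closely that the resulting change of the incoming flow, or of the edge, is at most $\ve^2$ in $C^2$. For each $\mathbf s$ choose a corresponding solution $(\tilde V^{\mathbf s},\chi^{\mathbf s})$.

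{\bf Step 3. Two solutions with the same averages.} Tile $\Omega$ by congruent parallelepipeds with edges of length $h_0$, and tile $S$ by their faces. Only $O(L^3)$ cells meet the support of $W$. Record the averages of $W\tilde p^{\mathbf s}$ over the cells of $\Omega$ and of $W\chi^{\mathbf s}$ over the cells of $S$. Each is $O(L^2)$. Up to accuracy $\ve^2$, the number of possible records is therefore at most
\[
(CL^2\ve^{-2})^{O(L^3)}=\exp\big(O(L^{7/2})\big)<2^N .
\]
So there are $\mathbf s\ne\mathbf s'$ whose averages all differ by at most $\ve^2$. We apply \S3 and \S5 to these two solutions, that of $\mathbf s$ being the first. Poincar\'e's inequality on each cell gives
\begin{equation}\label{low}
\|P\|_0+\|X\|_0\le Ch_0\|(P,X)\|+CL^{3/2}\ve^2 .
\end{equation}

Let $Y=\sum_j(\mathbf s'_j-\mathbf s_j)Y_j$. Let $m\ge1$ be the number of nonzero terms, and put $\Theta=\ve(m/k)^{1/2}$. Since $\Theta\ge\ve L^{-2}$, both $e^{-\mu L/2}$ and $L^{3/2}\ve^2$ are $o(\Theta)$. On the support of $Y$, the weight $W$ is bounded below and has bounded derivatives, uniformly in $\mu$. Scaling and interpolation give
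\begin{equation}\label{Y}
\|WY\|_{3/2}\le C\Theta,\qquad\|Y\|_{1/2}=o(\Theta),\qquad\|(WY)(0,\cdot)\|_{H^1(\R)}\ge c\Theta .
\end{equation}

{\bf Step 4. Case (ii).} The incoming flows coincide, so $b=0$. Propositions \ref{P4} and \ref{P5}, with \eqref{low}, give
\[
\|(P,X)\|\le C(\delta+h_0)\|(P,X)\|+o(\Theta).
\]
For small $\mu,\eta_0,h_0$ we obtain $\|X\|_{3/2}=o(\Theta)$. But on the edge, $X=WY+o(\Theta)$ in $H^1(\R)$. This contradicts \eqref{Y} and the trace theorem $H^{3/2}(S)\to H^1(\R)$.

{\bf Step 5. Case (i).} We claim that
\begin{equation}\label{claim}
\|Wb-\mathcal B\na(WY)\|_{1/2}\le C\eta_0\Theta+o(\Theta).
\end{equation}
The approximation made in Step 2 contributes $o(\Theta)$, so we may compute $b$ with the data $d^{\mathbf s}$ and $d^{\mathbf s'}$. By \eqref{cone}, $b$ is then supported in $m$ discs of radius $O(1/k)$, centered at the points $(0,jR_0/k)$ with $\mathbf s_j\ne\mathbf s_j'$.

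Dilate by $k$ about one of these points, and let $w$ be the difference of the two incoming flows divided by $\ve$. It solves a linear symmetric hyperbolic system. The coefficients of this system differ by $O(\eta_0)$ in $C^4$ from those of the linearization at $V_0^-$. The Cauchy data of $w$ differ by $O(\eta_0)$ in $C^4$ from those of $\pm V^*$. The energy estimate in $H^3$ gives $w=\pm V^*+O(\eta_0)$ in $C^1$ on the relevant bounded region. In that region the first shock is $O(\eta_0)$-close to $S_0$ in $C^1$, because it is attached to the straight edge. On $S_0$ we have $V^*=\mathcal B\na\chi^*$.

Undoing this dilation, we find that $b-\mathcal B\na Y$ is $O(\eta_0\ve)$ and has gradient $O(\eta_0\ve k)$ on the $m$ discs, and vanishes elsewhere. Its $L^2$ and $H^1$ norms are thus $O(\eta_0\ve m^{1/2}/k)$ and $O(\eta_0\ve m^{1/2})$. Interpolation and \eqref{Y} prove \eqref{claim}. In particular, $\|Wb\|_{1/2}\le C\Theta$.

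By \eqref{triv} and Proposition \ref{P5}, the pair $(P,X-WY)$ solves \eqref{LP} with data $\mathcal T\big(Wb-\mathcal B\na(WY)\big)+\mathbf r$. From \eqref{est} and \eqref{low}--\eqref{claim},
\[
\|(P,X-WY)\|\le C(\delta+h_0+\eta_0)\big(\|(P,X-WY)\|+\Theta\big)+o(\Theta).
\]
Both shocks are attached to the straight edge, so $X(0,\cdot)=0$. By the trace theorem and \eqref{Y}, the left side is at least $c\Theta$. This is impossible when $\mu,\eta_0,h_0$ are small and $L$ is large.

The choice of $\mu,\eta_0,h_0$ did not involve $z_0,M,\alpha,r_0$, so the theorem is proved.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The downstream state of a shock is a continuous function of $(n,V^-)$ on the set $U^-\cdot n\ge c^-$, and it equals $V^-$ when $U^-\cdot n=c^-$. Consider attached solutions for a sequence $(d,\chi_0)\to0$, and a point of the edge for each. Along a subsequence, the normals and the states at these points converge. The limit satisfies the jump conditions with $V_0^-$, together with $n\cdot e_z=0$ and $U^y=0$. It has nonzero strength, because $U^y\ne0$ for $V_0^-$. Hence it is the weak or the strong planar shock.

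Therefore, if $\mathcal U$ and $\mathcal V$ are small, an attached solution is at each point of the edge either $\eta_0$-strong or within $\eta$ of the weak shock. Theorem \ref{T1} excludes the first alternative.
\end{proof}

\sect{Proof of Theorem \ref{T2}}

Now $Z=\T$ and $\psi=x$. For $d\in\mathcal D_+$, let $b_d$ be the trace on $S$ of the linearized incoming flow with data $d$. It is smooth and has bounded support. Define
\[
\Lambda_k(d)=\ell_k(\mathcal Tb_d),\qquad\mathcal N=\bigcap_{k\ge1}\ker\Lambda_k .
\]
Each $\Lambda_k$ is continuous and depends only on the $k$-th Fourier coefficient of $d$. So the next lemma shows that the closed subspace $\mathcal N$ has infinite codimension.

\begin{Lemma}
For all large $k$, the functional $\Lambda_k$ does not vanish identically on $\mathcal D_+$.
\end{Lemma}

\begin{proof}
Consider the linearized downstream flow and shock displacement
\[
\dot\varphi=e^{-x/\beta+iz},\qquad\dot V^+=(-\rho_+q\,\dot\varphi_x,\ \na\dot\varphi,\ 0),\qquad X=\frac{\dot\varphi|_S}{J\sin\theta}.
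\]
Define $b$ on $S$ by $\dot V^+=H_\xi\na X+H_Vb$. Then $b=b_*g_0(y)e^{iz}$, where $b_*$ is a constant vector and $g_0=e^{-y\cot\theta/\beta}$.

The pair $(\dot p^+,X)$ solves \eqref{LP} with data $\mathcal Tb$. Indeed, the second equation holds by \eqref{lin}, and the first reads
\[
\int_\Omega\mathcal A\na\dot p^+\cdot\na\phi=\rho_+q\int_S(\dot\varphi_y,\dot\varphi_z)\cdot\na\bar\phi .
\]
Both sides equal $\rho_+q\int_S\dot\varphi\,\bar\phi$ after integration by parts. Therefore $\ell_1(\mathcal Tb)=1/(J\sin\theta)\ne0$. Since $C_c^\infty(0,\infty)$ is dense in $H^{1/2}(\R_+)$, there is $g\in C_c^\infty(0,\infty)$ with $\ell_1(\mathcal T(b_*ge^{iz}))\ne0$. By dilation, $\ell_k(\mathcal T(b_*g(ky)e^{ikz}))\neq0$ for every $k\ge1$.

By \eqref{tang}, the tangential velocity of $b_*$ vanishes. In the case (P), $b_*$ also satisfies $\dot\sigma=0$ and the linearized Bernoulli law, because $\dot V^+$ does. So in both models the real part of $b_*g(ky)e^{ikz}$ is the trace of a linearized incoming flow; in the case (P) we take $\dot\varphi^-=0$ on $S_0$. Its data on $x_1=0$ are supported in $c_g/k\le x_3\le C_g/k$. They belong to $\mathcal D_+$ for large $k$, and $\Lambda_k$ does not vanish on them.
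\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $d\in\mathcal D_+\setminus\mathcal N$, and fix $k$ with $\Lambda_k(d)\ne0$. Constants $C_d$ may depend on $d$ and $k$. Put $L=\frac4\mu\log\frac1\ve$, so that $e^{-\mu L/2}=\ve^2$. Suppose that there is a periodic attached solution satisfying \eqref{small} for $r\le C_0\log(1/\ve)$, where $C_0$ is a large multiple of $1/\mu$.

Take this as the first solution in \S3, and take its translate by $\pi/k$ in $z$ as the second. For small $\ve$, \eqref{H} holds with $\eta'=C\eta$. The functions $P=W\dot p$ and $X=W\dot\chi$ have zero mean in $z$, so $\Pi P=0$ and $\Pi X=0$.

Let $b^0(y,z)=b_d(y,z+\pi/k)-b_d(y,z)$. The flow $V^-_{\ve d}-V_0^-$ differs from its linearization by $O(\ve^2)$ in $C^2$. By \eqref{cone}, it meets the shock in a fixed bounded set, where the shock is $O(\eta)$-close to $S_0$ in $C^1$. Hence
\[
\|Wb-\ve b^0\|_{1/2}\le C_d\,\ve(\ve+\eta+\mu).
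\]
For small $\delta$, Propositions \ref{P4} and \ref{P5} give
\[
\|(P,X)\|\le C_d\ve+C'\ve^2,\qquad\|\mathbf r\|\le C_d\delta\ve+C'\ve^2 .
\]

Both solutions are attached, so $X(0,\cdot)=0$. The $k$-th Fourier coefficient of $b^0$ is $-2$ times that of $b_d$. Thus
\[
0=\hat X_k(0)=\ell_k\big(\mathcal T(Wb)+\mathbf r\big)
\]
implies
\[
2|\Lambda_k(d)|\le C_d(\mu+\eta+\delta+\ve)+C_dC'\ve,\qquad\delta=C(\mu+\eta)+C'\eta .
\]
We choose $\mu$ small, then $\eta$, and then $\ve_0$. For $\ve<\ve_0$ the right side is smaller than $|\Lambda_k(d)|$, which is a contradiction.
\end{proof}

\end{document}
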